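\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\supp}{supp}

\title{A Short Derivation of the Vector Equilibrium Problem\\
for Muttalib--Borodin Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limiting particle distribution of a Muttalib--Borodin ensemble with parameter $\theta$ minimizes a modified logarithmic energy. Kuijlaars showed that for rational $\theta$ it can also be found from a vector equilibrium problem. We give a short proof of his theorem, in which the potential of each auxiliary measure is written down directly as a minimum of finitely many superharmonic functions.
\end{abstract}

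\section{Introduction and statement of results}

\subsection{The Muttalib--Borodin ensemble}

In the model of Muttalib \cite{Mut} and Borodin \cite{Bor}, particles $x_1,\dots,x_n\ge0$ have a joint density proportional to
\[
\prod_{j<k}(x_k-x_j)\big(x_k^\theta-x_j^\theta\big)\prod_{j=1}^n e^{-nV(x_j)},\qquad \theta>0.
\]
Their distribution for large $n$ is governed by the functional
\begin{equation}\label{eq:MB}
\frac12\iint\log\frac1{|x-y|}\,d\mu(x)d\mu(y)
+\frac12\iint\log\frac1{|x^\theta-y^\theta|}\,d\mu(x)d\mu(y)+\int V\,d\mu
\end{equation}
on probability measures on $[0,\infty)$, see \cite{CR,ESS}.

For $\theta=q/r$ with $q,r\in\mathbb N$, Kuijlaars \cite{Kui} identified the minimizer of \eqref{eq:MB} in terms of an equilibrium problem for $q+r-1$ measures. His theorem is an ingredient in the proofs of hard edge universality for $\theta=1/r$ in \cite{KM,Mol}. These papers take it from \cite{Kui}, and we know of no other proof. The purpose of this note is to give a simpler one.

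All measures below are finite and positive. We write
\[
U^\mu(z)=\int\log\frac1{|z-y|}\,d\mu(y),\qquad
I(\mu,\nu)=\int U^\mu\,d\nu,\qquad I(\mu)=I(\mu,\mu).
\]
We say that $\mu$ has a \emph{logarithmic moment} if $\int\log(1+|x|)\,d\mu(x)<\infty$. For such measures the above quantities lie in $(-\infty,+\infty]$, and $I(\mu,\nu)=I(\nu,\mu)$ by Tonelli's theorem, because $|x-y|\le(1+|x|)(1+|y|)$. Let $\mathcal M$ be the class of measures with a logarithmic moment and $I(\mu)<+\infty$. Finally, $\Delta_j=[0,\infty)$ for even $j$ and $\Delta_j=(-\infty,0]$ for odd $j$.

\subsection{Result for rational $\theta$}

Let $\theta=q/r$ and $\widehat V(x)=V(x^{1/q})$. If $\nu$ is the image of $\mu$ under $x\mapsto x^q$, then \eqref{eq:MB} equals
\begin{equation}\label{eq:E}
E(\nu)=\frac12I_q(\nu)+\frac12I_r(\nu)+\int\widehat V\,d\nu,\qquad
I_n(\nu)=\iint\log\frac1{|x^{1/n}-y^{1/n}|}\,d\nu(x)d\nu(y).
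\end{equation}
As usual, the three terms are combined into one double integral, so that $E$ is defined for every probability measure on $[0,\infty)$, see Section~\ref{sec:scalar}.

A vector $\vec\nu=(\nu_{-q+1},\dots,\nu_{r-1})$ is \emph{admissible} if, for every $j$,
\begin{enumerate}\itemsep=0pt
\item[i)] $\supp(\nu_j)\subset\Delta_j$,
\item[ii)] $\nu_j$ has mass $m_j$, where $m_j=1-j/r$ for $j\ge0$ and $m_j=1-|j|/q$ for $j\le0$,
\item[iii)] $\nu_j\in\mathcal M$.
\end{enumerate}
Its energy is
\[
J(\vec\nu)=Q(\vec\nu)+\int\widehat V\,d\nu_0,\qquad
Q(\vec\nu)=\sum_{j=-q+1}^{r-1}I(\nu_j)-\sum_{j=-q+1}^{r-2}I(\nu_j,\nu_{j+1}).
\]

\begin{Theorem}[{Kuijlaars \cite[Theorem 1.2]{Kui}}]\label{thm:main}
Suppose that $\widehat V\colon[0,\infty)\to\mathbb R$ is continuous and that $\widehat V(x)-\log(1+x^2)\to+\infty$ as $x\to\infty$. Then $J$ has exactly one minimizer $\vec\nu^{\,*}$ among admissible vectors. The component $\nu_0^*$ is compactly supported and is the only minimizer of $E$ among probability measures on $[0,\infty)$. Its image under $x\mapsto x^{1/q}$ is the only minimizer of \eqref{eq:MB} with $\theta=q/r$.
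\end{Theorem}

The case $q=1$ is \cite[Theorem 1.1]{Kui}. In \cite{Kui}, condition iii) is written as $I(\nu_j)<+\infty$. The logarithmic moment is the customary convention that makes $J$ well defined \cite{DK,HK}. In Section~\ref{sec:final} we check that the minimizer is unchanged if $J$ is extended, as in \cite{HK,Kui}, to measures without this moment.

\subsection{Result for a fixed central measure}

Theorem~\ref{thm:main} will follow from an identity in which the external field plays no part.

\begin{Theorem}\label{thm:identity}
For every probability measure $\nu_0\in\mathcal M$ on $[0,\infty)$ there is an admissible vector $\vec\lambda$ with $\lambda_0=\nu_0$ such that
\begin{equation}\label{eq:identity}
Q(\vec\nu)=\frac12I_q(\nu_0)+\frac12I_r(\nu_0)+Q(\vec\nu-\vec\lambda)
\end{equation}
for all admissible $\vec\nu$ with the same component $\nu_0$.
\end{Theorem}

For $\nu_0$ with compact support in $(0,\infty)$ this is essentially \cite[Proposition 3.2]{Kui}. The proof there starts from a point mass and defines densities as jumps of a meromorphic function on the Riemann surface of $z^{1/r}$. It shows that the densities do not change sign, finds their masses and Cauchy transforms by contour integration, recovers the potentials from the Sokhotskii--Plemelj formulas, and then integrates over the position of the point mass. Existence and uniqueness of the vector minimizer come from the theory of weakly admissible problems \cite{HK}.

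We keep the map $z=w^r$ and Kuijlaars' plan of minimizing first with $\nu_0$ fixed, but we need none of the steps just listed. We evaluate one potential at the $r$ roots of $w^r=z$ and add up the $r-j$ smallest values. The sum is a minimum of superharmonic functions, so it defines a positive measure. Its growth gives the mass, and the equilibrium relation on $\Delta_j$ says only that two of the values coincide there. The argument applies to all $\nu_0$ at once, including those whose support is unbounded or contains the hard edge $0$. Besides textbook facts on superharmonic functions, the only result we quote for it is the positivity of logarithmic energy, on which \cite{HK} also rests.

The device of ordering branches is not new. Nuttall \cite{Nut} divided a Riemann surface into sheets by ordering the values of a harmonic function, and the Laplacians of partial sums of these values describe zeros of Hermite--Pad\'e polynomials in \cite{KPSC,Kom}. Duits and Kuijlaars \cite{DK} used partial products of roots, ordered by modulus, to solve an equilibrium problem for banded Toeplitz matrices with the same $Q$ and the same masses. Our contribution is to apply the device to the potential of an arbitrary measure on a half line, where the order of the values does not depend on the measure.

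\section{Preliminaries}

The material of this section is standard. We include proofs of the two lemmas for completeness.

\subsection{The scalar equilibrium problem}\label{sec:scalar}

Let $\widehat V$ be as in Theorem~\ref{thm:main}. Put $c=\frac12\big(\frac1q+\frac1r\big)\le1$ and $\psi(x)=\widehat V(x)-c\log(1+x^2)$. Then $\psi$ is bounded below and tends to $+\infty$. The precise meaning of \eqref{eq:E} is $E(\nu)=\iint K\,d\nu\,d\nu$, with the lower semicontinuous kernel
\[
K(x,y)=\frac12\left(\log\frac1{|x^{1/q}-y^{1/q}|}+\log\frac1{|x^{1/r}-y^{1/r}|}+\widehat V(x)+\widehat V(y)\right).
\]
From $|x^{1/n}-y^{1/n}|\le|x-y|^{1/n}$ and $|x-y|^2\le(1+x^2)(1+y^2)$ we get
\begin{equation}\label{eq:Kbound}
K(x,y)\ge c\log\frac1{|x-y|}+\frac{\widehat V(x)+\widehat V(y)}2\ge\frac{\psi(x)+\psi(y)}2 .
\end{equation}
The argument of \cite[Theorem I.1.3]{ST} now applies.

\begin{Lemma}\label{lem:scalar}
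The functional $E$ attains a finite minimum on the probability measures on $[0,\infty)$. Every minimizer has compact support and belongs to $\mathcal M$.
\end{Lemma}

\begin{proof}
The infimum $e$ is finite, since $K$ is bounded below and $E$ is finite for Lebesgue measure on $[1,2]$. A minimizing sequence is tight because $E(\nu)\ge\int\psi\,d\nu$. By lower semicontinuity, any of its weak limit points is a minimizer.

By \eqref{eq:Kbound} there is an $R$ with $K\ge e+1$ outside $[0,R]^2$. If $\nu$ is a minimizer and $p=\nu([0,R])$, then splitting the double integral gives $e\ge p^2e+(1-p^2)(e+1)$, so $p=1$. The first inequality in \eqref{eq:Kbound} then shows that $I(\nu)<+\infty$.
\end{proof}

\subsection{Superharmonic functions and potentials}

Superharmonic functions are understood to be not identically $+\infty$, and we refer to \cite{Ran} for their basic properties. Let $M(u,R)$ be the mean of $u$ over the circle $|z|=R$.

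\begin{Lemma}\label{lem:riesz}
Let $u$ be superharmonic on $\mathbb C$ and let $m>0$. Then $u=U^\mu$ for a measure $\mu$ of mass $m$ with a logarithmic moment if and only if
\begin{equation}\label{eq:growth}
u(z)\ge-m\log|z|-o(1)\quad\text{as }z\to\infty,
\qquad M(u,R)\le-m\log R\quad\text{for }R>0.
\end{equation}
In that case $\mu$ is the Riesz measure $-\frac1{2\pi}\nabla^2u$.
\end{Lemma}

\begin{proof}
Necessity follows from $U^\mu(z)\ge-m\log|z|-\int\log(1+|y/z|)\,d\mu(y)$, dominated convergence, and $M(U^\mu,R)=-\int\log\max(R,|y|)\,d\mu(y)$.

Conversely, assume \eqref{eq:growth}. The function $f=u+m\log|z|$ has nonpositive circular means, and its negative part tends to $0$ at infinity. Hence
\begin{equation}\label{eq:L1}
M(|f|,R)\to0\qquad\text{as }R\to\infty.
\end{equation}
Let $\mu$ be the Riesz measure of $u$, and let $n(t)=\mu(\{|y|\le t\})$. By Jensen's formula,
\[
M(f,R)=M(u,1)+\int_1^R\frac{m-n(t)}t\,dt ,
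\]
so the integral has a finite limit as $R\to\infty$. Since $n$ is increasing, this forces $n(t)\to m$, and the limit is then $\int\log^+|y|\,d\mu(y)$. Thus $\mu$ has mass $m$ and a logarithmic moment. By Weyl's lemma, $u=U^\mu+g$ with $g$ harmonic on $\mathbb C$. As \eqref{eq:L1} also holds with $U^\mu$ in place of $u$, we have $M(|g|,R)\to0$. These means increase with $R$, so $g=0$.
\end{proof}

\subsection{Nikishin interaction}\label{sec:nikishin}

We use the positivity of logarithmic energy in the following form, see \cite{Sim}, or \cite[Section 2.1]{DK} for this formulation. \emph{If $\mu,\nu\in\mathcal M$, then $I(\mu,\nu)$ is finite. If they also have equal masses, then $I(\mu-\nu)\ge0$, with equality only for $\mu=\nu$.}

In particular $\mathcal M$ is a convex cone, and $Q$ is a quadratic form on the linear span of the admissible vectors. We always set the components with indices $-q$ and $r$ equal to zero. If $\vec\sigma$ is a difference of two admissible vectors, then every $\sigma_j$ has total mass zero, and so
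\begin{equation}\label{eq:positive}
Q(\vec\sigma)=\frac12\sum_{j=-q}^{r-1}I(\sigma_j-\sigma_{j+1})\ge0,
\qquad\text{with equality only for }\vec\sigma=0.
\end{equation}

\section{An auxiliary result}

The construction of the measures is contained in the next proposition.

\begin{Proposition}\label{prop:chain}
Let $r\ge1$ and let $\nu\in\mathcal M$ be a probability measure on $[0,\infty)$. Set $\lambda_0=\nu$ and $\lambda_r=0$. There are measures $\lambda_j\in\mathcal M$ on $\Delta_j$ of mass $m_j=1-j/r$, for $1\le j\le r-1$, such that
\begin{gather}
2U^{\lambda_j}=U^{\lambda_{j-1}}+U^{\lambda_{j+1}}\quad\text{on }\Delta_j,\qquad 1\le j\le r-1,\label{eq:balance}\\
I(\nu)-I(\lambda_1,\nu)=I_r(\nu).\label{eq:Ir}
\end{gather}
\end{Proposition}

\begin{proof}
Consider the potential of the image of $\nu$ under $y\mapsto y^{1/r}$,
\[
H(w)=\int\log\frac1{|w-y^{1/r}|}\,d\nu(y).
\]
It is superharmonic on $\mathbb C$ and harmonic off $[0,\infty)$. On each circle about $0$ it is a decreasing function of $|\arg w|\in[0,\pi]$, because the distance from $w$ to any positive number increases with $|\arg w|$.

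For $z\ne0$, number the roots $w_1,\dots,w_r$ of $w^r=z$ by increasing $|\arg w|$. With $\varphi=|\arg z|\in[0,\pi]$, the numbers $r|\arg w_k|$ are the first $r$ terms of
\begin{equation}\label{eq:angles}
\varphi\le2\pi-\varphi\le2\pi+\varphi\le4\pi-\varphi\le4\pi+\varphi\le\cdots.
\end{equation}
\emph{The $j$th inequality in \eqref{eq:angles} is an equality exactly when $z\in\Delta_j$.} For $z=0$ let all $w_k=0$. The functions $h_k(z)=H(w_k)$ therefore satisfy $h_1\ge\dots\ge h_r$, and $h_j=h_{j+1}$ on $\Delta_j$ for $1\le j\le r-1$. We define
\[
u_j=h_{j+1}+\dots+h_r,\qquad 0\le j\le r.
\]
Then $u_r=0$, and $u_0=U^\nu$ since $\prod_k|w_k-y^{1/r}|=|z-y|$. For $1\le j\le r-1$ we have
\begin{equation}\label{eq:ubalance}
u_{j-1}+u_{j+1}=h_j+h_{j+1}+2u_{j+1}=2u_j\qquad\text{on }\Delta_j.
\end{equation}
Moreover, the average of the $r-j$ smallest values is at most the average of all $r$ values, so
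\begin{equation}\label{eq:average}
u_j\le m_jU^\nu\quad\text{on }\mathbb C,\qquad\text{with equality at }0.
\end{equation}

Fix $1\le j\le r-1$. We claim that $u_j$ is superharmonic on $\mathbb C$. On a disk that avoids $0$, let $\omega_1,\dots,\omega_r$ be the analytic branches of $z^{1/r}$. There
\begin{equation}\label{eq:min}
u_j(z)=\min_{\substack{S\subset\{1,\dots,r\}\\ |S|=r-j}}\ \sum_{k\in S}H(\omega_k(z)),
\end{equation}
and a finite minimum of superharmonic functions is superharmonic. At $0$, the function $u_j$ inherits lower semicontinuity from $H$, and \eqref{eq:average} gives $M(u_j,R)\le m_jM(U^\nu,R)\le m_jU^\nu(0)=u_j(0)$. This proves the claim.

Both $H$ and $U^\nu$ satisfy \eqref{eq:growth} with $m=1$. It follows that $u_j$ satisfies \eqref{eq:growth} with $m=m_j$: the first condition holds because $|w_k|=|z|^{1/r}$, and the second because of \eqref{eq:average}. By Lemma~\ref{lem:riesz}, $u_j=U^{\lambda_j}$ for a measure $\lambda_j$ of mass $m_j$ with a logarithmic moment. Two more applications of \eqref{eq:average} give
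\[
I(\lambda_j)\le m_jI(\nu,\lambda_j)=m_jI(\lambda_j,\nu)\le m_j^2I(\nu)<+\infty,
\]
so $\lambda_j\in\mathcal M$.

Near a point outside $\Delta_j$, the $j$th inequality in \eqref{eq:angles} is strict. The set $\{w_{j+1},\dots,w_r\}$ is then given by a fixed set of branches $\omega_k$, and none of them meets $[0,\infty)$. Hence $u_j$ is harmonic there, and $\supp(\lambda_j)\subset\Delta_j$.

Now \eqref{eq:balance} is \eqref{eq:ubalance}. For $x\ge0$ we have $w_1=x^{1/r}$, so $U^\nu(x)=H(x^{1/r})+U^{\lambda_1}(x)$. Integration against $\nu$ gives \eqref{eq:Ir}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:identity}}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Proposition~\ref{prop:chain} with $\nu=\nu_0$ provides $\lambda_1,\dots,\lambda_{r-1}$. With $q$ in place of $r$ it provides measures that we call $\lambda_{-1},\dots,\lambda_{-q+1}$. Together with $\lambda_0=\nu_0$ they form an admissible vector $\vec\lambda$. For any admissible $\vec\nu$ with component $\nu_0$, the symmetric bilinear form associated with $Q$ satisfies
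\[
2Q(\vec\lambda,\vec\nu)=\sum_{j=-q+1}^{r-1}I(2\lambda_j-\lambda_{j-1}-\lambda_{j+1},\nu_j)=I_q(\nu_0)+I_r(\nu_0).
\]
Indeed, the terms with $j\ne0$ vanish by \eqref{eq:balance}, and the term with $j=0$ is given by \eqref{eq:Ir}. We may take $\vec\nu=\vec\lambda$ here, so $2Q(\vec\lambda)$ has the same value. Expanding $Q(\vec\nu-\vec\lambda)=Q(\vec\nu)-2Q(\vec\lambda,\vec\nu)+Q(\vec\lambda)$ gives \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:identity} and \eqref{eq:positive}, every admissible vector satisfies
\[
J(\vec\nu)\ge E(\nu_0)\ge\min E.
\]
Let $\nu_0^*$ be any minimizer of $E$. By Lemma~\ref{lem:scalar} there is one, and it has compact support and lies in $\mathcal M$. The vector $\vec\nu^{\,*}$ that Theorem~\ref{thm:identity} assigns to it has $J(\vec\nu^{\,*})=E(\nu_0^*)$, and so it minimizes $J$. If $\vec\nu$ is also a minimizer, then the admissible vector $\frac12(\vec\nu+\vec\nu^{\,*})$ has energy $\min J-\frac14Q(\vec\nu-\vec\nu^{\,*})$, and \eqref{eq:positive} forces $\vec\nu=\vec\nu^{\,*}$.

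Thus $J$ has only one minimizer. Every minimizer of $E$ is its component with index $0$, so $E$ has only one minimizer too. The statement about \eqref{eq:MB} follows by the substitution $x\mapsto x^{1/q}$.
\end{proof}

\section{Two final remarks}\label{sec:final}

The proof of Theorem~\ref{thm:main} is complete. Two further facts from \cite{Kui} follow from the same construction.

First, $\supp(\nu_j^*)=\Delta_j$ for $j\ne0$. By the symmetry between $q$ and $r$ we may take $j\ge1$. Suppose that $u_j$ is harmonic on a disk $D$ that avoids $0$ and has its center on $\Delta_j$. At the center $h_j=h_{j+1}$, so two different sets $S$ attain the minimum in \eqref{eq:min} there. For each of them, $\sum_{k\in S}H\circ\omega_k-u_j$ is nonnegative and superharmonic on $D$ and has a zero, so it vanishes on $D$. But on $D\setminus\Delta_j$ only one set attains the minimum, since $H$ is strictly decreasing in $|\arg w|$ when $\nu\ne\delta_0$. This is a contradiction.

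Second, $\vec\nu^{\,*}$ is also the only minimizer of the extended functional used in \cite{HK,Kui}. Let $\tilde I$ and $\tilde Q$ be defined like $I$ and $Q$, with the nonnegative kernel
\[
\log\frac{\sqrt{1+|x|^2}\sqrt{1+|y|^2}}{|x-y|}.
\]
On vectors satisfying i) and ii), the extension of $J$ is $\tilde J(\vec\nu)=\tilde Q(\vec\nu)+\int\psi\,d\nu_0$ if all $\tilde I(\nu_j)$ are finite, and $+\infty$ otherwise. The statement quoted in Section~\ref{sec:nikishin} holds for $\tilde I$ and measures with $\tilde I(\mu)<+\infty$, see \cite[Section 3.1]{HK}, where it is taken from \cite[Theorem 2.5]{CKL}. Hence \eqref{eq:positive} holds for $\tilde Q$.

If $q=r=1$, then $\tilde J=E$ and we are done. Otherwise $c<1$, so that $\psi(x)-(1-c)\log(1+x^2)$ being bounded below shows that $\tilde J(\vec\nu)<+\infty$ implies $\nu_0\in\mathcal M$. Let $\vec\lambda$ be the vector associated with $\nu_0$. For $j\ne0$ we have $2m_j=m_{j-1}+m_{j+1}$, so \eqref{eq:balance} holds for the new kernel up to an additive constant. Since $\nu_j-\lambda_j$ has mass zero and $\nu_0=\lambda_0$, we get $\tilde Q(\vec\lambda,\vec\nu-\vec\lambda)=0$. Therefore
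\[
\tilde J(\vec\nu)=\tilde J(\vec\lambda)+\tilde Q(\vec\nu-\vec\lambda)
=E(\nu_0)+\tilde Q(\vec\nu-\vec\lambda)\ge E(\nu_0^*),
\]
with equality exactly when $\vec\nu=\vec\nu^{\,*}$.

\end{document}
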